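\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{myexp}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\mc}{\mathcal}

\begin{document}

\title{Recurrent fibres make Toeplitz shifts wild}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}

\begin{abstract}
We give a short proof of the theorem of Fuhrmann, Kellendonk and Yassawi that thick Toeplitz shifts are non-tame. It rests on a criterion which involves a single fibre over the odometer: if some finite singular fibre is recurrent, then the shift has an infinite independence set. The same criterion yields their characterisation of tame Toeplitz shifts of finite Toeplitz rank. The argument uses neither measure theory nor telescoping.
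\end{abstract}

\maketitle

\section{Introduction}

The Ellis semigroup of a homeomorphism of a compact metric space either has at most continuum many elements or contains a copy of $\beta\N$ \cite{GM}. In the first case the system is called \emph{tame}, a notion which goes back to K\"ohler \cite{Kohler}. Kerr and Li \cite{KL} turned this dichotomy into combinatorics. A shift is non-tame, or wild, precisely when there are infinitely many positions at which one can choose freely between two letters.

A tame minimal system is close to its maximal equicontinuous factor. Call a point of this factor \emph{regular} if its fibre is a singleton and \emph{singular} otherwise. Tameness implies that regular points exist \cite{Huang,KL,Glasner} and even that they have full Haar measure \cite{FGJO}. These necessary conditions are not sufficient, already among Toeplitz shifts \cite{FK}. Fuhrmann, Kellendonk and Yassawi found the exact dividing line for Toeplitz shifts of finite Toeplitz rank, and deduced from it a test for substitutions of constant length.

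\begin{thm}[{\cite[Theorem 1.1]{FKY}}]\label{thm:rank}
A Toeplitz shift of finite Toeplitz rank is tame if and only if the set of singular points in its maximal equicontinuous factor is countable.
\end{thm}

Without the assumption on the rank, uncountably many singular points do not force wildness \cite[Theorem 1.3]{FKY}. What does force it is a property of a Bratteli-Vershik representation called \emph{thickness}, which we recall in Definition~\ref{def:thick}. This is the main result of \cite{FKY}.

\begin{thm}[{\cite[Theorem 1.4]{FKY}}]\label{thm:thick}
If a Toeplitz shift is thick, then it is non-tame.
\end{thm}

The original proof first disposes of the case in which the singular points have positive measure, by appealing to \cite{FGJO}. In the remaining case, a density estimate and several rounds of telescoping bring the diagram into a normal form, from which an independence sequence is computed digit by digit. We are not aware of another proof. Later work relates tameness of constant length substitutions to nullness and amorphic complexity \cite{GK}, and establishes an analogue of Theorem~\ref{thm:rank} for Floyd-Auslander systems \cite{FL}.

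We derive both theorems from a statement in which no diagram appears. Call a finite fibre \emph{recurrent} if its points return arbitrarily close to themselves simultaneously. We prove

\begin{thm}\label{thm:fibre}
A Toeplitz shift which has a finite, singular and recurrent fibre is non-tame.
\end{thm}

Nothing is assumed here about the other fibres. The reason behind the result is as follows. Let $d$ be a close return time of the fibre $F$. Since the base is an odometer, \emph{all} multiples of $d$ send $F$ into a small neighbourhood of $F$. On the other hand, some multiple of $d$ brings the points of $F$ close together. So there is a first multiple at which some $x\in F$ lands next to a different point $y\in F$. If $t$ is the preceding multiple, then $x$ and $\sigma^dx$ look alike around position $0$, whereas around position $t$ the former looks like $x$ and the latter like $y$. This provides one free choice, and it can be repeated indefinitely. A pigeonhole argument supplies a suitable fibre in the settings of Theorems~\ref{thm:rank} and~\ref{thm:thick}.

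Two of the ingredients come from \cite{FKY}. One is the use of the essential thickness to bound almost all fibres over a double path. The other is the idea of an arithmetic progression in which two terms reproduce the fibre and the third does not. Moreover, our pigeonhole argument is a variant of the one by which double paths are found in \cite[Section 2.5]{FKY}, and our recursion is patterned on the classical construction of an IP-set of return times \cite[Chapter 2]{Furstenberg}. The new point is to look for the progression near one recurrent fibre, where upper semicontinuity makes any normal form unnecessary.

We finish this section by fixing notation. In Section~\ref{sec:toeplitz} we recall Toeplitz shifts and their diagrams and show how recurrent fibres arise. Section~\ref{sec:criterion} contains the proof of Theorem~\ref{thm:fibre}, which does not use diagrams, followed by the proofs of Theorems~\ref{thm:thick} and~\ref{thm:rank}.

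\subsection{Basic notions and notation}
We write $\N=\{1,2,\ldots\}$, and finite sets count as countable. A \emph{shift} $(X,\sigma)$ is a non-empty closed set $X\subseteq\mc A^\Z$, with $\mc A$ a finite alphabet, such that $\sigma(X)=X$, where $(\sigma x)_n=x_{n+1}$. As in \cite{FKY}, the following characterisation serves as our definition of non-tameness.

\begin{prop}[{\cite[Proposition 6.4]{KL}, \cite[Proposition 3.1]{FK}}]
A shift $X\subseteq \mc A^\Z$ is non-tame if and only if there are disjoint sets $\mc A_0,\mc A_1\subseteq\mc A$ and integers $(t_n)_{n\in\N}$ with the following property: for every $\varphi\in\{0,1\}^\N$, some $x\in X$ satisfies $x_{t_n}\in\mc A_{\varphi(n)}$ for all $n$.
\end{prop}

We say that such an $x$ \emph{realises} $\varphi$ and call $(t_n)$ an \emph{independence sequence}. By compactness, it is enough to realise every finite initial segment of every $\varphi$.

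\section{Toeplitz shifts}\label{sec:toeplitz}

\subsection{Odometers and recurrent fibres}
Given natural numbers $(\ell_n)_{n\geq0}$, let $\mc Z=\prod_{n\geq 0}\{0,\ldots,\ell_n-1\}$ be the compact group in which digits are added with carry. We identify integers with multiples of the unit $1\in\mc Z$ and call $(\mc Z,+1)$ an \emph{odometer}. All its forward and backward orbits are dense. For $z\in\mc Z$ put
\[
 z^{(n)}=\sum_{j=0}^{n-1}z_j\,\ell_0\cdots\ell_{j-1},
\]
the integer encoded by the first $n$ digits of $z$. The sets $\{z: z^{(n)}=0\}$ are open \emph{subgroups} and form a neighbourhood base at $0$.

A \emph{Toeplitz shift} is a minimal shift $(X,\sigma)$ which admits a factor map $\pi\colon X\to\mc Z$ onto an odometer such that some fibre $\pi^{-1}(z)$ is a singleton. The odometer is then the maximal equicontinuous factor, see \cite{Down}. A fibre is \emph{singular} if it has more than one element. We need two standard facts.

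\begin{lem}\label{lem:basic}
Let $F=\pi^{-1}(z)$ be a fibre of a Toeplitz shift.
\begin{enumerate}
\item For every open $U\supseteq F$ there is an open subgroup $H\subseteq\mc Z$ such that $\pi^{-1}(z+H)\subseteq U$.
\item If $z+t_n$ tends to a regular point $\hat z$, then $\sigma^{t_n}x$ tends to the preimage of $\hat z$ for each $x\in F$. In particular, any two points of $F$ agree on arbitrarily long intervals of positive integers, and likewise of negative integers.
\end{enumerate}
\end{lem}
\begin{proof}
For (1), note that $\pi(X\setminus U)$ is compact and does not contain $z$. For (2), note that all accumulation points of $(\sigma^{t_n}x)$ lie in $\pi^{-1}(\hat z)$. The last assertion follows since $z+t_n\to\hat z$ can be arranged with $t_n\to+\infty$ and also with $t_n\to-\infty$.
\end{proof}

\begin{definition}
A finite fibre $F$ is \emph{recurrent} if there is a sequence of non-zero integers $d_n$ such that $\sigma^{d_n}x\to x$ for all $x\in F$.
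\end{definition}

This notion is invariant under conjugacy, so we may check it in a Bratteli-Vershik representation.

\subsection{Bratteli-Vershik representations}
An ordered Bratteli diagram $B$ with the \emph{equal path number property} is specified by finite vertex sets $V_n$ ($n\geq0$), with $V_0$ a singleton, and by maps
\[
 \theta^{(n)}_i\colon V_{n+1}\to V_n\qquad (n\geq0,\ 0\leq i<\ell_n).
\]
Here $\theta^{(n)}_i(v)$ is the source of the edge with label $i$ and range $v$. The space $X_B$ of infinite \emph{paths} consists of the sequences $\gamma=(z_n,v_n)_{n\geq0}$ with $v_n=\theta^{(n)}_{z_n}(v_{n+1})$ and carries the product topology. The labels of $\gamma$ define a point $\omega(\gamma)=z\in\mc Z$. The first $n$ edges of $\gamma$ form its \emph{$n$-head}, which is determined by $v_n$ and $z^{(n)}$.

The order is \emph{proper} if exactly one path has only minimal labels and exactly one has only maximal labels. The \emph{Vershik map} $T$ then sends the maximal path to the minimal one. On any other path it acts as follows: for any $n$ with $z^{(n)}<\ell_0\cdots\ell_{n-1}-1$, it raises $z^{(n)}$ by one and keeps $v_n$ and all later edges. Consequently, if paths $\gamma$ and $\eta$ pass through the same vertex of $V_n$, then
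\begin{equation}\label{eq:heads}
 T^d\gamma \text{ and } \eta \text{ have the same $n$-head, where } d=\omega(\eta)^{(n)}-\omega(\gamma)^{(n)}.
\end{equation}

We call $(X_B,T)$ a \emph{Toeplitz Bratteli-Vershik system} if $B$ is simple and properly ordered and $T$ is expansive. By \cite{GJ}, these systems are, up to conjugacy, the infinite Toeplitz shifts. The map $\omega$ is a factor map onto $(\mc Z,+1)$ and $\omega^{-1}(0)$ is a singleton, so $\omega$ plays the role of $\pi$. A Toeplitz shift has \emph{finite Toeplitz rank} if it has such a representation with $\liminf_n|V_n|<\infty$.

The next lemma is our only source of recurrent fibres. Given sets $A_n\subseteq V_n$, we say that a fibre \emph{runs through} $(A_n)$ if each of its paths satisfies $v_n\in A_n$ for all $n$.

\begin{lem}\label{lem:count}
Consider a Toeplitz Bratteli-Vershik system and sets $A_n\subseteq V_n$ with $K=\liminf_n|A_n|<\infty$. The fibres which run through $(A_n)$ are finite, and all but countably many of them are recurrent.
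\end{lem}
\begin{proof}
Distinct paths with the same labels pass through distinct vertices at all sufficiently large levels. Hence these fibres have at most $K$ elements.

Suppose that such a fibre $F=\{\gamma^1,\ldots,\gamma^k\}$ is not recurrent. Then there is $m$ such that no $T^d$ with $d\neq0$ preserves the $m$-heads of all the $\gamma^i$. Fix an enumeration of $F$ and such an $m$, and call $k$, $m$ and the list of $m$-heads of $\gamma^1,\ldots,\gamma^k$ the \emph{type} of $F$. There are countably many types, so it suffices to show that at most $K^k$ fibres have the same type.

Suppose that the fibres over $K^k+1$ distinct points $z$ have the same type. Choose $n\geq m$ with $|A_n|=K$ and so large that the numbers $z^{(n)}$ are pairwise distinct. Two of the fibres, say $\{\gamma^1,\ldots,\gamma^k\}$ and $\{\eta^1,\ldots,\eta^k\}$, have the same list of vertices at level $n$. By \eqref{eq:heads}, there is $d\neq0$ such that, for every $i$, the path $T^d\gamma^i$ has the $n$-head of $\eta^i$ and hence the $m$-head of $\gamma^i$. This contradicts the choice of $m$.
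\end{proof}

\subsection{Thick Toeplitz shifts}
We recall the definitions from \cite[Sections 2.4 and 2.5]{FKY}. A path in the \emph{extended diagram} of $B$ is a sequence $(z_n,A_n)_{n\geq0}$ of labels $z_n$ and non-empty sets $A_n\subseteq V_n$ with $\theta^{(n)}_{z_n}(A_{n+1})=A_n$. The numbers $|A_n|$ are non-decreasing, and their limit in $\N\cup\{\infty\}$ is the \emph{thickness} of the path. A \emph{double path} consists of non-empty sets $A_n\subseteq V_n$ and, for each $n\geq1$, two labels $i_n\neq j_n$ such that
\[
 \theta^{(n)}_{i_n}(A_{n+1})=\theta^{(n)}_{j_n}(A_{n+1})=A_n .
\]
Its thickness is again $\lim_n|A_n|$.

\begin{definition}\label{def:thick}
The \emph{essential thickness} of a Toeplitz Bratteli-Vershik system is the largest $k\in\N\cup\{\infty\}$ for which the extended diagram has uncountably many paths of thickness $k$. The system is \emph{thick} if $1<k<\infty$ and some double path has thickness $k$. A Toeplitz shift is \emph{thick} if it is conjugate to a thick system.
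\end{definition}

\begin{lem}\label{lem:thick}
A thick Toeplitz shift has a finite, singular and recurrent fibre.
\end{lem}
\begin{proof}
Take a thick representation with essential thickness $k$ and a double path $(A_n,i_n,j_n)$ of thickness $k$. The set
\[
 C=\{z\in\mc Z: z_0=0 \text{ and } z_n\in\{i_n,j_n\}\text{ for all } n\geq1\}
\]
is uncountable. For $z\in C$, let $F_n(z)$ be the set of vertices of $V_n$ visited by the paths in $\omega^{-1}(z)$. Each $\theta^{(n)}_{z_n}$ maps $A_{n+1}$ onto $A_n$, so every vertex of $A_n$ lies on a path with labels $z$. Thus $A_n\subseteq F_n(z)$, and $\omega^{-1}(z)$ has at least $k\geq 2$ elements.

Now $(z_n,F_n(z))_n$ is a path in the extended diagram, and only countably many such paths have thickness greater than $k$. So for all but countably many $z\in C$ we have $F_n(z)=A_n$ for large $n$, and hence for all $n$. This gives uncountably many singular fibres which run through $(A_n)$, and Lemma~\ref{lem:count} applies.
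\end{proof}

\section{A criterion for non-tameness}\label{sec:criterion}

\subsection{Recurrent fibres and independence}
The following proposition provides the free choice described in the introduction.

\begin{prop}\label{prop:choice}
Let $F$ be a finite, singular and recurrent fibre of a Toeplitz shift. There are distinct $x,y\in F$ such that for every $N\in\N$ one can find $d,t\in\Z$ with
\begin{equation}\label{eq:choice}
 x_{w+d}=x_w,\qquad y_{w+d}=y_w,\qquad x_{w+t}=x_w,\qquad x_{w+d+t}=y_w
\end{equation}
for all $|w|\leq N$.
\end{prop}
\begin{proof}
Since $F$ is finite, it suffices to find such $x$ and $y$ separately for each large $N$. Indeed, one pair then occurs for arbitrarily large $N$ and so works for all $N$.

For $x\in F$, let $U_x$ be the set of points of $X$ which agree with $x$ on $[-N,N]$, where $N$ is so large that these sets are pairwise disjoint. Write $F=\pi^{-1}(z)$. Lemma~\ref{lem:basic}(1) gives an open subgroup $H$ with $\pi^{-1}(z+H)\subseteq\bigcup_{x\in F}U_x$. The return times $d_n$ of $F$ tend to $0$ in $\mc Z$ because $\pi$ is continuous. Hence there is a non-zero integer $d\in H$ with $\sigma^dx\in U_x$ for all $x\in F$. As $H$ is a group,
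\begin{equation}\label{eq:trap}
 \sigma^{md}F\subseteq\bigcup_{x\in F}U_x\qquad\text{for all } m\in\Z.
\end{equation}

Call $m$ \emph{good} if $\sigma^{md}x\in U_x$ for all $x\in F$. Then $1$ is good. However, by Lemma~\ref{lem:basic}(2), two distinct points of $F$ agree on $[md-N,md+N]$ for some $m\geq1$, and this $m$ is not good. So there is a good $m\geq1$ such that $m+1$ is not good. Put $t=md$. By \eqref{eq:trap}, there are distinct $x,y\in F$ with $\sigma^{d+t}x\in U_y$. This is the last identity in \eqref{eq:choice}. The other three hold because $1$ and $m$ are good.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibre}]
Take $x$ and $y$ from Proposition~\ref{prop:choice}, and a position $s_0$ at which the letters $a=x_{s_0}$ and $b=y_{s_0}$ differ. Starting with $S_0=\{s_0\}$, we construct finite sets $S_n\subseteq\Z$ and integers $t_1,t_2,\ldots$ such that
\begin{enumerate}
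\item[(i)] $x_s=a$ and $y_s=b$ for all $s\in S_n$;
\item[(ii)] each word in $\{a,b\}^n$ equals $x_{s+t_1}\cdots x_{s+t_n}$ for some $s\in S_n$.
\end{enumerate}
Given $S_n$ and $t_1,\ldots,t_n$, choose $N$ with $S_n+\{0,t_1,\ldots,t_n\}\subseteq[-N,N]$. Take $d$ and $t$ as in \eqref{eq:choice} and set
\[
 S_{n+1}=S_n\cup(S_n+d),\qquad t_{n+1}=t.
\]
The first two identities in \eqref{eq:choice} show that (i) persists, and that for $s\in S_n$ the points $\sigma^sx$ and $\sigma^{s+d}x$ spell the same word $u$ along $t_1,\ldots,t_n$. The last two give
\[
 x_{s+t}=x_s=a,\qquad x_{s+d+t}=y_s=b.
\]
So along $t_1,\ldots,t_{n+1}$ these two points spell $ua$ and $ub$, and (ii) persists as well. By (ii) and compactness, $(t_n)$ is an independence sequence for $\{a\}$ and $\{b\}$.
\end{proof}

\subsection{Thickness, finite rank and non-tameness}

\begin{proof}[Proof of Theorem~\ref{thm:thick}]
By Lemma~\ref{lem:thick}, a thick Toeplitz shift satisfies the hypothesis of Theorem~\ref{thm:fibre}.
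\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Lemma~\ref{lem:count} with $A_n=V_n$, all fibres are finite and all but countably many are recurrent. If there are uncountably many singular points, then some singular fibre is recurrent, and the shift is non-tame by Theorem~\ref{thm:fibre}.

The converse is a known counting argument, compare \cite[Lemma 3.2]{FK} and \cite[Section 4]{FKY}. Suppose that there are countably many singular points and that $(t_n)$ is an independence sequence. Its subsequences are independence sequences too, so we may assume that $t_n\to g$ in $\mc Z$. If $\pi(x)+g$ is regular, then $x_{t_n}$ is eventually constant by Lemma~\ref{lem:basic}(2), so $x$ can only realise an eventually constant $\varphi$. The remaining points $x$ lie in countably many finite fibres, and each realises at most one $\varphi$. Thus only countably many $\varphi\in\{0,1\}^\N$ are realised, a contradiction.
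\end{proof}

\begin{remark}
The independence sequence in Theorem~\ref{thm:fibre} can be chosen positive, and it can also be chosen negative. This recovers the forward and backward versions of Theorem~\ref{thm:thick} noted in \cite[Section 2.6]{FKY}. In the proof of Proposition~\ref{prop:choice}, $t$ has the sign of $d$. To obtain the opposite sign, observe that $0$ is good and that, by Lemma~\ref{lem:basic}(2), some negative integer is not. So there is $m<0$ which is not good while $m+1$ is. With $t=md$ we get \eqref{eq:choice} with $x_{w+t}$ and $x_{w+d+t}$ interchanged. In the recursion, this merely interchanges $ua$ and $ub$.
\end{remark}

\begin{myexp}
Consider the running example of \cite{FKY}, the substitution $\theta$ given by $a\mapsto aaca$, $b\mapsto abba$, $c\mapsto aaba$. Its square is
\begin{align*}
 a&\mapsto aaca\,aaca\,aaba\,aaca,\\
 b&\mapsto aaca\,abba\,abba\,aaca,\\
 c&\mapsto aaca\,aaca\,abba\,aaca.
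\end{align*}
Number the columns from $0$ to $15$. Columns $5$ and $9$ fix $a$ and $b$ and do not contain $c$, while column $13$ is constantly $a$. In the stationary diagram of $\theta^2$, the fibre over the $16$-adic integer $\ldots555$ therefore consists of the path $x$ through the vertices $b$ and the path $y$ through the vertices $a$. Adding $d=4\cdot16^n$ changes one digit from $5$ to $9$, and adding it again changes that digit to $13$. So \eqref{eq:choice} holds with $t=d$ as soon as $n$ is large. In fact, $t_n=4\cdot 16^n$ is an independence sequence: if $I\subseteq\N$ is finite and $s=\sum_{i\in I}t_i$, then $x_{s+t_n}=a$ for $n\in I$ and $x_{s+t_n}=b$ for $n\notin I$.
\end{myexp}

\end{document}
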